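\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ntt}{Notation}
\newtheorem{problemA}{Problem}
\renewcommand{\theproblemA}{\Alph{problemA}}

\newcommand{\al}{\alpha}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}^{1/2}_{0,1}}
\newcommand{\W}{W_{0,1}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short proof of asymptotic symmetry]{A short proof that the
Kutzarova--Motakis space is asymptotically symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutzarova and Motakis showed that a Tsirelson-type space $\X$ is
asymptotically symmetric, although each of its infinite dimensional subspaces
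admits both $c_0$ and $\ell_1$ spreading models. We give a simpler proof, for
the same space and with the same constant. Asymptotic symmetry is deduced from
an inequality for the sum of two vectors, without the quantified $\al$-index
and without reflexivity.
\end{abstract}

\maketitle

\section{Introduction}

Following Junge, Kutzarova, and Odell \cite{JKO}, call a Banach space $X$
asymptotically symmetric with constant $C$ if
\begin{equation}
\label{as}
\lim_{j_1\to\infty}\cdots\lim_{j_n\to\infty}
\Bigg\|\sum_{i=1}^nx^{(i)}_{j_i}\Bigg\|
\leq C\lim_{j_1\to\infty}\cdots\lim_{j_n\to\infty}
\Bigg\|\sum_{i=1}^nx^{(\sigma(i))}_{j_i}\Bigg\|
\end{equation}
for all $n$, all bounded sequences $(x^{(1)}_j)_j,\ldots,(x^{(n)}_j)_j$ in
$X$, and all permutations $\sigma$ for which both sides exist. The stable
spaces of Krivine and Maurey \cite{KrM} satisfy \eqref{as} with $C=1$, and
they contain some $\ell_p$. Tsirelson's space satisfies \eqref{as} and contains
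no $\ell_p$, but it is asymptotic-$\ell_1$ (see \cite{MMT} for this notion).
This led to the following question.

\begin{problemA}[\cite{JKO}]
\label{question}
Must an infinite dimensional asymptotically symmetric space have an infinite
dimensional subspace that is asymptotic-$\ell_p$ or asymptotic-$c_0$?
\end{problemA}

Spreading models \cite{BS} supply an obstruction. A sequence $(y_j)_j$
generates the spreading model $(d_i)_i$ if
\[
\Bigg\|\sum_{i=1}^na_id_i\Bigg\|
=\lim_{j_1\to\infty}\cdots\lim_{j_n\to\infty}
\Bigg\|\sum_{i=1}^na_iy_{j_i}\Bigg\|
\]
for all $n$ and all scalars $a_1,\ldots,a_n$. Every bounded sequence has a
subsequence that generates one. We speak of an $\ell_p$ or a $c_0$ spreading
model when $(d_i)_i$ is equivalent to the unit vector basis of that space. In an
asymptotic-$\ell_p$ space, normalized weakly null sequences generate only
$\ell_p$ spreading models, and likewise for $c_0$.

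Kutzarova and Motakis \cite{KuM} answered Problem \ref{question} negatively.
Their space $\X$ is a variant of a space of Argyros, Beanland, and Motakis
\cite{ABM}, built by the method of saturation under constraints that goes back
to Odell and Schlumprecht \cite{OS1,OS2}. They proved that $\X$ is
asymptotically symmetric with constant $4$, that it is reflexive, and that each
of its infinite dimensional subspaces admits exactly two kinds of spreading
models of normalized weakly null sequences, namely $c_0$ and $\ell_1$. A second
counterexample, in which all such spreading models are of one kind, is due to
Argyros and Motakis \cite{AM}. The purpose of this note is to give a simpler
and self-contained proof of the statements about $\X$ (Corollary
\ref{hereditary} and Theorem \ref{main}).

The proof in \cite{KuM} attaches to each block sequence a number, its
quantified $\al$-index, and estimates both sides of \eqref{as} in terms of
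these numbers. The upper estimate requires a recursive choice of $n$ vectors,
each adapted to all later sequences, followed by an induction over the levels of
the norming set. General sequences are reduced to block sequences by
reflexivity, which depends on the analysis of spreading models and on James'
theorem.

We instead compare the two sides of \eqref{as} directly. We split off the first
vector $x$ and regard the sum of all the others as a single vector $z$. A
functional that sees both $x$ and $z$ acts on $z$ through one average, which
contributes at most $\frac12\|z\|$, and through a remainder that can be cut up
and reassembled in any order. The result is a recursion for the iterated limits
themselves (Proposition \ref{recursion}), and the constant $4$ is the solution
of $C=1+C/2+1$. No index is computed, and the proof of \eqref{as} does not
involve spreading models or reflexivity.

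The simplification lies in this two-vector recursion. The operations on
functionals behind it are taken from \cite{KuM}: a Schreier functional is split
at one average, which the coefficient $1/2$ absorbs, in
\cite[Proposition 3.4]{KuM}, and Schreier functionals are concatenated in
\cite[Remark 2.4]{KuM}. The idea of changing the order by taking each vector
from a different copy of the array occurs in \cite[Theorem 2.3]{JKO}. The
passage between $c_0$ and $\ell_1$ spreading models is that of \cite{ABM} and
\cite{KuM}.

Section \ref{defsec} recalls the construction of $\X$. Section \ref{propsec}
contains the proofs. A reader interested only in asymptotic symmetry may skip
Subsection \ref{seqsec}.

\section{Definition of the space $\X$}
\label{defsec}

\subsection{Preliminaries}
Scalars are real. Let $c_{00}$ be the space of finitely supported sequences,
with unit vector basis $(e_i)_i$, acting on itself by the inner product. The
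range $\ran x$ is the interval spanned by the support $\supp x$. We write $x<y$
if $\max\supp x<\min\supp y$, where $\max\emptyset=0$ and
$\min\emptyset=\infty$. Vectors are successive if each lies to the right of all
the preceding ones in this sense.

\begin{ntt}
Let $G\subset c_{00}$.
\begin{itemize}
\item[(i)] An \emph{$\al$-average} of $G$ of size $s(\al)=m$ is a vector
$\al=\frac1m(f_1+\cdots+f_d)$ with $1\leq d\leq m$ and $f_1<\cdots<f_d$ in $G$.

\item[(ii)] A sequence $\al_1<\cdots<\al_k$ of $\al$-averages is
\emph{admissible} if $k\leq\min\supp\al_1$. It is \emph{very fast growing} if
$s(\al_{r+1})>\max\{s(\al_r),\max\supp\al_r\}$ for $1\leq r<k$.

\item[(iii)] If a sequence of $\al$-averages of $G$ has both properties, then
$f=\frac12(\al_1+\cdots+\al_k)$ is a \emph{Schreier functional} of $G$, of
length $\ell(f)=k$ and size $s(f)=s(\al_1)$.
\end{itemize}
Averages and Schreier functionals are always given together with such a
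representation.
\end{ntt}

\subsection{The space $\X$}

\begin{defn}[\cite{KuM}]
Among the symmetric subsets of $c_{00}$ that contain every $e_i$ and all of
their own $\al$-averages and Schreier functionals, let $\W$ be the smallest.
The space $\X$ is the completion of $c_{00}$ under the norm
$\|x\|=\sup_{f\in\W}f(x)$.
\end{defn}

From now on, averages and Schreier functionals are those of $\W$. We also count
$0$ as a Schreier functional, of length $0$ and size $\infty$.

\begin{rem}
\label{restrict}
The forms (i) and (iii) are preserved by changing signs of coordinates, and by
restricting to a subset of $\N$ and discarding the terms that vanish. By
minimality, $\W\cup\{0\}$ is closed under both operations, so $(e_i)_i$ is a
normalized $1$-unconditional basis of $\X$. Restricting a Schreier functional
neither increases its length nor decreases its size.

If $v_1<\cdots<v_k$ have norm greater than $\delta>0$, there are thus
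$f_j\in\W$ with $\supp f_j\subset\supp v_j$ and $f_j(v_j)>\delta$. Their mean
$\al$ is an average with
\begin{equation}
\label{mean}
s(\al)=k\quad\text{and}\quad\al(v_1+\cdots+v_k)>\delta.
\end{equation}
\end{rem}

\begin{rem}
\label{formula}
For $x\in c_{00}$ we have
\[
\|x\|=\max\big\{\|x\|_\infty,\ \sup\{f(x):f\text{ a Schreier functional}\}\big\}.
\]
Indeed, if $M$ is the right-hand side, then $\{f\in\W:|f(x)|\leq M\}$ is
symmetric, contains every $e_i$ and every non-zero Schreier functional, and is
closed under forming $\al$-averages. It is therefore all of $\W$.
\end{rem}

\section{Properties of the space $\X$}
\label{propsec}

\subsection{Sums of two vectors}
For $z\in c_{00}$ and an integer $N\geq0$ put
\[
[z]_N=\sup\{g(z):g\text{ a Schreier functional},\ \ell(g)\leq N,\
s(g)\geq\min\supp z\}.
\]
Note that $0\leq[z]_N\leq\|z\|$.

\begin{lem}
\label{cut}
If $x<z$ are in $c_{00}$ and $N=\max\supp x$, then
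\[
\|x+z\|\leq\max\Big\{\|z\|,\ \|x\|+\frac12\|z\|+[z]_N\Big\}.
\]
\end{lem}

\begin{proof}
The right-hand side is at least $\max\{\|x\|,\|z\|\}\geq\|x+z\|_\infty$. By
Remark \ref{formula} it suffices to bound $f(x+z)$ for a Schreier functional
$f=\frac12(\al_1+\cdots+\al_k)$, and we may assume that $f(x)\neq0$ and
$f(z)\neq0$. The first condition gives $k\leq\min\supp f\leq N$. By the second,
there is a least $r$ with $\max\supp\al_r\geq\min\supp z$. Then
$g=\frac12\sum_{q>r}\al_q$ is a Schreier functional with $\ell(g)\leq N$ and
$s(g)>\max\supp\al_r\geq\min\supp z$. Hence
\[
f(x+z)=f(x)+\frac12\al_r(z)+g(z)\leq\|x\|+\frac12\|z\|+[z]_N.\qedhere
\]
\end{proof}

\subsection{Arrays of sequences in $\X$}
A \emph{row} is a sequence $y=(y_j)_j$ in $c_{00}$, bounded in $\X$, with
$\min\supp y_j\to\infty$. An \emph{array} is a finite list
$Y=(y^{(1)},\ldots,y^{(n)})$ of rows, and a \emph{rearrangement} of $Y$ lists
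the same rows in any order. For $\jj=(j_1,\ldots,j_n)$ and $x\in\X$ put
\[
z_\jj=\sum_{i=1}^ny^{(i)}_{j_i},\qquad
L(x;Y)=\limsup_{j_1\to\infty}\cdots\limsup_{j_n\to\infty}\|x+z_\jj\|,\qquad
L(Y)=L(0;Y).
\]
The phrase ``for sufficiently spread $\jj$'' means: for all large $j_1$, all
$j_2$ that are large depending on $j_1$, and so on. An inequality that holds
for such $\jj$ passes to the iterated upper limits.

Passing to subsequences in the rows does not increase $L(x;Y)$. If
$x\in c_{00}$, neither does deleting rows or replacing $x$ by $0$, because the
basis is $1$-unconditional and the summands are successive for sufficiently
spread $\jj$.

In the next lemma the left-hand side does not depend on the order of the rows.
This is the source of the symmetry.

\begin{lem}
\label{paste}
Let $Y$ be an array with $n$ rows. For $1\leq i\leq n$ let $(g^{(i)}_j)_j$ be
Schreier functionals of length at most $N$ with
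$\lim_js(g^{(i)}_j)=\infty$. Then
\[
\sum_{i=1}^n\limsup_{j\to\infty}g^{(i)}_j\big(y^{(i)}_j\big)\leq L(Y).
\]
\end{lem}

\begin{proof}
Pass to a subsequence in each row so that the upper limits on the left become
limits. By Remark \ref{restrict} we may assume that
$\supp g^{(i)}_j\subset\supp y^{(i)}_j$. For sufficiently spread $\jj$, the
vectors $y^{(i)}_{j_i}$ are successive and supported beyond $nN$, and
$s(g^{(i)}_{j_i})$ exceeds both the size and the maximum of the support of
every average used in $g^{(1)}_{j_1},\ldots,g^{(i-1)}_{j_{i-1}}$. The averages
of all $n$ functionals, at most $nN$ in number, then form an admissible and
very fast growing sequence. So $g=\sum_ig^{(i)}_{j_i}$ is a Schreier
functional, and
$\|z_\jj\|\geq g(z_\jj)=\sum_ig^{(i)}_{j_i}(y^{(i)}_{j_i})$. Take iterated
upper limits.
\end{proof}

\begin{prop}
\label{recursion}
If $x\in c_{00}$ and $Y'$ is a rearrangement of the array $Y$, then
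\[
L(x;Y)\leq\max\Big\{L(Y),\ \|x\|+\frac12L(Y)+L(Y')\Big\}.
\]
\end{prop}

\begin{proof}
Let $N=\max\supp x$ and $b=\limsup_{\jj\to\infty}[z_\jj]_N$, where
$\jj\to\infty$ means that $\min_ij_i\to\infty$. Lemma \ref{cut} gives
\begin{equation}
\label{step}
L(x;Y)\leq\max\Big\{L(Y),\ \|x\|+\frac12L(Y)+b\Big\}.
\end{equation}
Choose $\jj(t)$, $t\in\N$, with each coordinate strictly increasing in $t$, and
Schreier functionals $g_t$ such that $\ell(g_t)\leq N$,
$s(g_t)\geq\min\supp z_{\jj(t)}$, and $g_t(z_{\jj(t)})\to b$. Then
$s(g_t)\to\infty$ and
\[
b\leq\sum_{i=1}^n\limsup_{t\to\infty}g_t\big(y^{(i)}_{j_i(t)}\big)\leq L(Y'),
\]
by Lemma \ref{paste} applied to the subsequences $(y^{(i)}_{j_i(t)})_t$, listed
in the order of $Y'$.
\end{proof}

\begin{cor}
\label{four}
If $x\in\X$ and $Y'$ is a rearrangement of the array $Y$, then
$L(x;Y)\leq4L(x;Y')$.
\end{cor}

\begin{proof}
Both sides are continuous in $x$, so assume that $x\in c_{00}$. Put
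$B=L(x;Y')$ and $Y_k=(y^{(k)},\ldots,y^{(n)})$. Deleting terms, we see that
$\|x\|\leq B$, that $\limsup_j\|y^{(k)}_j\|\leq B$, and that each $Y_k$ has a
rearrangement $Y_k'$ with $L(Y_k')\leq B$. In particular $L(Y_n)\leq B$. If
$L(Y_{k+1})\leq4B$, then Proposition \ref{recursion} yields
\[
L(Y_k)=\limsup_{j\to\infty}L\big(y^{(k)}_j;Y_{k+1}\big)
\leq\max\{4B,\ B+2B+B\}=4B.
\]
Thus $L(Y)\leq4B$. One more application of the proposition, now to $x$ and $Y$,
gives $L(x;Y)\leq4B$.
\end{proof}

\subsection{Sequences in $\X$}
\label{seqsec}
Say that a block sequence $(y_j)_j$ is \emph{detected} if there are $\delta>0$,
a subsequence $(y_{j_t})_t$, and averages $\al_t$ with $s(\al_t)\to\infty$ and
$\al_t(y_{j_t})\geq\delta$ for all $t$. In the language of \cite{ABM}, this
means that its $\al$-index is not zero.

\begin{lem}
\label{dichotomy}
Let $y=(y_j)_j$ be a normalized block sequence generating a spreading model
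$(d_i)_i$. This is an $\ell_1$ spreading model if $y$ is detected, and a $c_0$
spreading model otherwise.
\end{lem}

\begin{proof}
The sequence $(d_i)_i$ is normalized and $1$-unconditional. If $y$ is detected,
apply Lemma \ref{paste} to the rows $(|a_i|y_{j_t})_t$ and the Schreier
functionals $\frac12\al_t$. This gives
$\|\sum_ia_id_i\|\geq\frac\delta2\sum_i|a_i|$.

Otherwise $\sup\{\al(y_j):\al\text{ an average},\ s(\al)\geq s\}\to0$ as
$j,s\to\infty$. A functional in the definition of $[z_\jj]_N$ consists of at
most $N$ averages, all of size at least $\min\supp z_\jj$. Hence $b=0$ in
\eqref{step} when $Y$ consists of $n$ copies of $y$. Put
$\phi_n=\|d_1+\cdots+d_n\|$. Taking $x=y_j$ and letting $j\to\infty$, we obtain
$\phi_{n+1}\leq\max\{\phi_n,1+\phi_n/2\}$. So $\phi_n\leq2$ for all $n$, and
unconditionality gives
$\max_i|a_i|\leq\|\sum_ia_id_i\|\leq2\max_i|a_i|$.
\end{proof}

\begin{prop}
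\label{both}
Every block subspace of $\X$ contains normalized block sequences generating
spreading models of both kinds, $c_0$ and $\ell_1$.
\end{prop}

\begin{proof}
Take a normalized block sequence $(y_j)_j$ in the subspace that generates a
spreading model, and define $\phi_k$ as above. Choose successive sets
$F_k\subset\N$ with $\#F_k=k$ such that $u_k=\sum_{j\in F_k}y_j$ satisfies
$\phi_k/2\leq\|u_k\|\leq2\phi_k$. Let $v$ be a subsequence of
$(u_k/\|u_k\|)_k$ that generates a spreading model. We use Lemma
\ref{dichotomy} to show that the two spreading models are of different kinds.

In the $c_0$ case $(u_k)_k$ is bounded, and by \eqref{mean} some average of
size $k$ exceeds $1/2$ at $u_k$. So $v$ is detected.

In the $\ell_1$ case $\|u_k\|\geq ck$ for some $c>0$. Let
$\al=\frac1m(f_1+\cdots+f_d)$ be an average of size $m$. At most $d+k$ pairs
$(p,j)$ with $j\in F_k$ satisfy $\ran f_p\cap\ran y_j\neq\emptyset$, since these
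intersections are disjoint and each begins at the left endpoint of one of the
$d+k$ ranges. Hence $\al(u_k)\leq(m+k)/m$, and
$\al(u_k/\|u_k\|)\leq c^{-1}(1/k+1/m)$. So $v$ is not detected.
\end{proof}

\begin{cor}
\label{hereditary}
The space $\X$ is reflexive. Its normalized weakly null sequences generate only
$c_0$ and $\ell_1$ spreading models, and both kinds occur in every infinite
dimensional closed subspace. In particular, no such subspace is
asymptotic-$\ell_p$ or asymptotic-$c_0$.
\end{cor}

\begin{proof}
We use the standard gliding hump facts \cite[Section 1.a]{LT}. If $\X$
contained $c_0$ or $\ell_1$, some block sequence would be equivalent to the
unit vector basis of that space. So would all of its normalized block
sequences, contrary to Proposition \ref{both}. By James' theorem \cite{J}, a
space with an unconditional basis that contains neither $c_0$ nor $\ell_1$ is
reflexive. In particular, normalized block sequences in $\X$ are weakly null.

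Every normalized weakly null sequence has a subsequence whose distance from a
normalized block sequence tends to zero, so Lemma \ref{dichotomy} applies to
its spreading model. Every infinite dimensional closed subspace contains an
isomorphic copy of a block subspace, so Proposition \ref{both} provides both
kinds.
\end{proof}

\subsection{Conclusion}
It remains to pass from rows to arbitrary bounded sequences. As noted in
\cite[Proposition 1.1]{JKO}, a boundedly complete basis is enough for this. We
verify that property directly, without using Subsection \ref{seqsec}.

\begin{lem}
\label{complete}
If $M=\sup_k\|\sum_{i\leq k}a_ie_i\|<\infty$, then $\sum_ia_ie_i$ converges in
$\X$.
\end{lem}

\begin{proof}
Otherwise there are $\delta>0$ and successive segments $v_1<v_2<\cdots$ of the
series, each of norm greater than $\delta$. The vectors
$u_t=v_{t+1}+\cdots+v_{2t}$ form a row $u$. By \eqref{mean} there are averages
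$\al_t$ of size $t$ with $\al_t(u_t)>\delta$. Let $Y$ consist of $n$ copies of
$u$. Lemma \ref{paste}, applied to the functionals $\frac12\al_t$, gives
$L(Y)\geq n\delta/2$, whereas unconditionality gives $L(Y)\leq M$. This is
impossible for large $n$.
\end{proof}

\begin{thm}
\label{main}
Inequality \eqref{as} holds in $\X$ with $C=4$.
\end{thm}

\begin{proof}
Let $(x^{(i)}_j)_j$, $1\leq i\leq n$, and $\sigma$ be such that both sides of
\eqref{as} exist. Passing to subsequences changes neither side, so we may assume
that each $(x^{(i)}_j)_j$ converges coordinatewise. By Lemma \ref{complete} its
limit $x^{(i)}$ belongs to $\X$. Since $x^{(i)}_j-x^{(i)}\to0$ coordinatewise,
removing a small initial part and a small tail from these vectors produces a
row $y^{(i)}$ with $\|x^{(i)}_j-x^{(i)}-y^{(i)}_j\|\to0$. Put
\[
x=\sum_{i=1}^nx^{(i)},\qquad Y=(y^{(1)},\ldots,y^{(n)}),\qquad
Y'=(y^{(\sigma(1))},\ldots,y^{(\sigma(n))}).
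\]
The two iterated limits in \eqref{as} equal $L(x;Y)$ and $L(x;Y')$, and
Corollary \ref{four} applies.
\end{proof}

\begin{rem}
The two-sided estimate used in \cite{KuM} to describe the asymptotic models of
$\X$ can also be recovered. For a row $y$, let $w(y)$ be the supremum of
$\limsup_jg_j(y_j)$ over all sequences of Schreier functionals with bounded
lengths and sizes tending to infinity. Given $x\in c_{00}$ and an array $Y$,
put $w=\sum_iw(y^{(i)})$, and let $\lambda$ be the largest of $\|x\|$ and the
numbers $\limsup_j\|y^{(i)}_j\|$. Then
\[
\max\{\lambda,w\}\leq L(x;Y)\leq2\lambda+2w.
\]
The first inequality follows from unconditionality and Lemma \ref{paste}. For
the second, the proof of Proposition \ref{recursion} shows that $b\leq w$ in
\eqref{step}, so the induction in Corollary \ref{four} runs with $2\lambda+2w$
in place of $4B$.
\end{rem}

We close with a question from \cite{KuM} that our argument does not address.

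\begin{problemA}[\cite{KuM}]
Can an infinite dimensional asymptotically symmetric space fail to have any
$\ell_p$ or $c_0$ spreading model?
\end{problemA}

\end{document}
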